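# Sustained switching and universal computation in networks of atomic switches

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how complex the dynamics of interacting atomic-switch synapses can be, within the threshold model of wire formation and breaking. We first prove a balance law that holds for every morphology, set of electrodes and voltage waveform. It implies that a network can return to an earlier state only through a "flicker" event, which leaves a switch above the threshold for switching back. This gives an exact formula for the threshold voltage of recurrent switching. We then show that one flickering synapse is enough for universal computation. Any finite-state machine can be realised with resistors and identical switches, with the number of switches proportional to the number of logic gates. No capacitor, transistor or gate-by-gate clock is needed, and the outcome does not depend on the timing of the events. Predicting a two-terminal network at constant voltage is therefore PSPACE-complete, even when its conductance simply steps up and down by an almost fixed amount.

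## 1 Introduction

Self-assembled networks of nanoscale switches are studied as hardware for brain-like computing. In percolating nanoparticle films the electric field draws atomic wires across tunnel gaps, and the current then breaks them [1,2]. Bose, Shirai, Mallinson and Brown [3] found a threshold voltage for this activity. They observed simple up and down steps just above it (archetype A) and richer dynamics at higher voltages (archetype B). They concluded that the state of each synapse influences the others and that this makes the dynamics complex. Later experiments and simulations established avalanches and long-range correlations [4–6], spike-based logic [7] and reservoir computing (reviewed in [8]). These studies do not say what dynamics the interactions can and cannot produce.

Partial answers exist for other devices. Circuits of continuous memristors have Lyapunov functions that depend on the applied bias [9]. A single unipolar switch can oscillate between set and reset unless the external circuit prevents it [10]. Resistive switches perform logic when a controller supplies a sequence of pulses [11]. Universal computation has been proposed with neuristors, which store energy in capacitors [12]. Symmetric Hopfield networks can simulate polynomial-space computation with exponentially large weights [13]. Interacting hysteretic elements have realised counters and small finite-state machines [14,15].

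Here we consider networks containing only resistors and atomic switches. We find a function of the network state, independent of the drive, that increases at every event except those that can be undone at once. It excludes recurrent dynamics without such events and fixes the threshold voltage. We then show that allowing these events at a single synapse permits arbitrary sequential computation. To our knowledge both statements are new. The results are analytical, and we report no experiments or simulations.

## 2 Model

A network is a finite connected graph of ohmic conductances. Some nodes are electrodes, with potentials that are arbitrary functions of time. $N$ of the edges are switches. Switch $e$ is either open ($s_e=0$, a tunnel gap) or closed ($s_e=1$, a wire), with conductances $0<g_e^0<g_e^1$. We write $L(s)$ for the Kirchhoff matrix restricted to the non-electrode nodes. It is positive definite.

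Each switch has two positive thresholds. A wire can form when the voltage $v_e$ across the gap has $|v_e|>\theta_e^0$. It can break when $|v_e|>\theta_e^1$, that is, when its current exceeds $g_e^1\theta_e^1$. We define the *overdrive*

$$x_e=\ln\left(|v_e|/\theta_e^{s_e}\right)$$

and call the switch *excited* if $x_e>0$.

An *event* is an instantaneous flip of one excited switch. Events occur one at a time, and their timing is otherwise arbitrary. The waiting times may therefore be random, as in [2], or set by integration above threshold, as in [6]. A *history* is any allowed sequence of events. A *cycle* is a nonempty history that returns to its initial state.

Let $x^->0$ and $x^+$ be the overdrives of a switch just before and just after its event, at the same electrode potentials. The event is **latched** if $x^+\le0$. It is a **flicker event** if $x^+>0$, so that the switch is free to flip straight back.

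## 3 Results I: Network dynamics

### 3.1 Effect of a single event

We need two classical circuit identities. Suppose that an event changes a conductance by $\Delta g$, and the voltage across it from $v^-$ to $v^+$. Let $d$ be the incidence vector of that edge on the non-electrode nodes, so that $L$ becomes $L'=L+\Delta g\,dd^T$.

Subtracting the two sets of Kirchhoff equations for the potentials gives $L(\varphi'-\varphi)=-\Delta g\,v^+d$. Since $v^+-v^-=d^T(\varphi'-\varphi)$, the matrix determinant lemma gives

$$v^-=v^+\left(1+\Delta g\,d^TL^{-1}d\right)=v^+\,\frac{\det L'}{\det L}.\tag{1}$$

For an open switch, $L-g_e^0dd^T$ is positive semidefinite, so $0\le g_e^0d^TL^{-1}d\le1$. Hence, on closing,

$$1\le \det L'/\det L\le g_e^1/g_e^0.\tag{2}$$

Next, multiply the old edge currents by the new edge voltages and sum over edges. The electrode potentials have not changed, so by Tellegen's theorem the result is the old dissipated power $P$. Exchanging old and new gives $P'$. The two sums differ only at the switch, so

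$$P'-P=\Delta g\,v^-v^+.\tag{3}$$

For two terminals at voltage $V$, the left side is $V^2\Delta G$. The series–parallel formula for $\Delta G$ in [3] is a special case.

### 3.2 A balance law for synaptic activity

Define

$$\Phi(s)=\ln\det L(s)+\sum_e\ln\theta_e^{s_e},\qquad 
\Lambda=\max_e\,\max\left\{\left|\ln\frac{\theta_e^1}{\theta_e^0}\right|,\ \left|\ln\frac{g_e^1\theta_e^1}{g_e^0\theta_e^0}\right|\right\}.$$

The function $\Phi$ does not involve the applied voltages, and $\Lambda$ does not involve the morphology.

**Theorem 1.** *In any network and under any drive, every event satisfies*

$$x^--x^+=\Delta\Phi.\tag{4}$$

*Every history therefore has $\left|\sum x^--\sum x^+\right|\le N\Lambda$, and the two sums are equal on a cycle. In particular, every cycle contains a flicker event.*

*Proof.* Let $\theta^-$ and $\theta^+$ be the thresholds of the switch before and after the event. Then $x^--x^+=\ln(v^-/v^+)+\ln(\theta^+/\theta^-)$, which is $\Delta\Phi$ by (1). The sum over a history telescopes. By (2), one flip changes $\Phi$ by at most $\Lambda$, and any two states differ by at most $N$ flips. On a cycle $\sum x^+=\sum x^->0$, so some $x^+$ is positive. ∎

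Thus, on average, switching does not relieve the overdrive of the switch that acts. One might have hoped that some synapses could serve as current limiters for others, so that all could be set and reset stably in turn. Theorem 1 rules this out, however many electrodes are used.

### 3.3 The threshold voltage

Consider a two-terminal device, and put $P_e=(g_e^1-g_e^0)\theta_e^0\theta_e^1$. Define

$$V_T=\min\ \sqrt{\frac{P_e}{|\Delta G|}}\;\exp\frac{|\Delta\Phi|}{2}.\tag{5}$$

The minimum is over all switches $e$ and all pairs of states differing only at $e$. Pairs with $\Delta G=0$ contribute $+\infty$.

**Theorem 2.** *If $|V(t)|\le V_T$ at all times, no history revisits a state, so switching stops after finitely many events. At every constant $V>V_T$ there is a cycle in which one switch closes and opens while all the others stay fixed.*

*Proof.* Take states $s,s'$ differing at $e$. If $\Delta G=0$, then (1) and (3) give $v_e=0$ in both, and $e$ cannot flip. Otherwise let $U$ and $U'$ be the values of $|V|$ above which $e$ is excited in $s$ and $s'$. Its overdrives are $\ln(|V|/U)$ and $\ln(|V|/U')$. Equations (4) and (3) give

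$$U'/U=\exp\Delta\Phi,\qquad UU'=P_e/|\Delta G|.$$

The expression minimised in (5) is therefore $\max(U,U')$. For $|V|\le V_T$ there are no flicker events, and Theorem 1 applies. For $V>V_T$ the minimising switch is excited in both states of its pair. ∎

No collective mechanism can therefore sustain switching at a lower voltage than the best single-switch cycle. This is consistent with the simple up and down steps of archetype A. If only one switch attains the minimum, then over an interval of voltages above $V_T$ every cycle involves that switch. The observed threshold can exceed $V_T$ if the device does not reach the minimising states.

### 3.4 Activity above threshold

Suppose that the electrode potentials never differ by more than $V_p$. By the maximum principle, $x^+\le X=\ln(V_p/\theta_{\min})$, where $\theta_{\min}$ is the smallest threshold. If a history contains $F$ flicker events, Theorem 1 gives

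$$FX\ \ge\ \sum x^--N\Lambda.\tag{6}$$

In the long run, the fraction of flicker events is thus at least $\langle x^-\rangle/X$, for any size and morphology.

This has a measurable consequence. In a two-terminal device, (3) shows that every flicker event has

$$|\Delta G|>P_e/V_p^2.\tag{7}$$

Sustained activity therefore cannot consist of small conductance steps alone. For example, the archetype A steps in [3] have $|\Delta G|\approx0.3\,(2e^2/h)$ at 3 V. If these are the flicker events, the switches responsible have $P_e\lesssim0.2$ mW.

## 4 Results II: Network structure and computation

### 4.1 One flickering synapse is enough

A *machine* has a vector $z$ of state bits and a Boolean circuit that computes the next $z$ and an output bit from $z$ and an input bit. Bits take the values $\pm1$. The size $c\ge2$ counts the circuit nodes: the input, the state bits and the gates.

We assume that gates have one or two arguments, that each node feeds at most two gates, and that each next-state bit and the output bit has its own final copy gate. Adding copy gates achieves this at a constant-factor cost. Every finite-state machine with binary input and output has such a form.

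**Theorem 3.** *Fix a type of switch with*

$$\theta^1<\theta^0,\qquad g^1\theta^1>g^0\theta^0.\tag{8}$$

*For each machine of size $c$ there is a network of at most $20c+4$ such switches and $O(c^2)$ resistors, with the properties below. It has a ground, a supply at a constant voltage $V$ set by the switch type, an input at $uV$ with $u\in\{0,\pm1\}$, and an output held at zero. The input is changed only when the network is at rest, meaning that no switch is excited.*

*(a) At $u=0$ the network rests in a state encoding $z$. A pulse $u=\pm1$ starts a fixed sequence of events, ending at rest with the output bit shown by the output current. Returning to $u=0$ starts a second sequence, ending at rest with the next $z$ encoded. Together they have $O(c)$ steps.*

*(b) Certain switches are designated pacemakers, and all events of the other switches are latched. Apart from the next step, the only event ever allowed is the reversal of the preceding step, if a pacemaker made it. At most two successive steps are made by pacemakers.*

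*(c) The network can have exactly one pacemaker and tolerance of order $c^{-5}$. Alternatively, it can have $O(c)$ pacemakers and tolerance independent of $c$.*

Tolerance $\tau$ means that the allowed events are unchanged by independent relative errors $\tau$ in all conductances and thresholds, and errors $\tau V$ in the electrode potentials. By (b), timing cannot affect the result. If excited switches flip at random with rates between fixed positive bounds, each machine step takes $O(c)$ events on average.

Condition (8) says that a wire breaks at a lower voltage, but a higher current, than those at which it forms. It is necessary for the one-pacemaker result. By (1) and (2), every opening is a flicker event if $\theta^1\ge\theta^0$, and every closing is one if $g^1\theta^1\le g^0\theta^0$. In either case a switch with only latched events flips at most once.

Sections 4.2–4.5 prove Theorem 3. The idea is to send a train of closed switches around a ring. A switch at the front sees a slightly higher source resistance, so it closes stably. At the rear it sees a slightly lower one, so it opens stably. The pacemakers restore $\Phi$.

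### 4.2 Prescribing the interactions between synapses

From now on, $\Delta g=g^1-g^0$ and

$$\rho=\frac{\theta^1}{\theta^0},\qquad y=\frac{\rho g^1-g^0}{1-\rho},\qquad V=2\theta^0\left(1+\frac{g^0}{y}\right),\qquad P_*=\Delta g\,\theta^0\theta^1.$$

Condition (8) gives $\rho<1$ and $y>0$. Vector norms are maximum norms, and matrix norms are maximum absolute row sums. Constants in $O(\cdot)$ depend only on the switch type.

**Lemma.** *There is a $\kappa>0$, depending only on the switch type, with the following property. Let $M$ be a symmetric $N\times N$ matrix, and suppose that $\|M-I\|$, $\|a^{\rm sup}-\mathbf 1\|$ and $\|a^{\rm in}\|$ are at most $\kappa$, while $\|a^{\rm out}\|\le\frac12$. Put $a=\sum_\nu a^\nu V_\nu/V$, where $\nu$ runs over the supply, input and output. Then there is a network with $O(N^2)$ resistors in which*

$$v_e=\theta^0A\ \text{ if $e$ is open},\qquad v_e=\theta^1A/B\ \text{ if $e$ is closed},\tag{9}$$

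*where*

$$A=a_e-M_{eC}M_{CC}^{-1}a_C,\qquad B=M_{ee}-M_{eC}M_{CC}^{-1}M_{Ce}>0.\tag{10}$$

*Here $C$, the context of $e$, is the set of the other closed switches.*

*Proof.* We use the classical synthesis of a diagonally dominant conductance matrix [16]. Put

$$Y=\rho\,\Delta g\,(M-\rho I)^{-1}-g^0I=yI+O(\kappa),$$

$$y_e=Y_{ee}-\sum_{f\ne e}|Y_{ef}|,\qquad \gamma_{e\nu}=\frac{\theta^0\,[(Y+g^0I)a^\nu]_e}{y_eV}.$$

For small $\kappa$ we have $y_e\ge y/2$ and $\sum_\nu|\gamma_{e\nu}|\le\frac34+O(\kappa)<1$.

Place switch $e$ between its own two nodes $e^+$ and $e^-$, and add resistors as follows.

- If $Y_{ef}<0$, join $e^+$ to $f^+$ and $e^-$ to $f^-$. If $Y_{ef}>0$, join $e^+$ to $f^-$ and $e^-$ to $f^+$. Each link has conductance $2|Y_{ef}|$.
- Join $e^\pm$ to electrode $\nu$ with conductance $2y_e\max(\pm\gamma_{e\nu},0)$.
- Join $e^\pm$ to ground so that its total conductance to electrodes is $2y_e$.

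Let $S$ be the set of closed switches and $\Pi_S$ the projection onto it. Half the difference of the Kirchhoff equations at $e^+$ and $e^-$ gives

$$(Y+g^0I+\Delta g\,\Pi_S)\,v=\theta^0(Y+g^0I)\,a.$$

Equivalently, $v+\rho^{-1}(M-\rho I)\Pi_Sv=\theta^0a$. The rows in $S$ give $v_S=\theta^1M_{SS}^{-1}a_S$, and block elimination gives the closed case of (9). The other rows give the open case. Finally, $B>0$ because $M$ is positive definite. ∎

When $A>0$, an open switch is therefore excited exactly if $A>1$, and a closed one exactly if $A>B$.

We also need the output current. By (3) and (9), closing a switch raises the power by $P_*A^2/B$. By block elimination, $A^2/B$ is also the increase in $a_S^TM_{SS}^{-1}a_S$. Hence $P(S)=P(\emptyset)+P_*a_S^TM_{SS}^{-1}a_S$. The current entering at electrode $\nu$ is $\frac12\partial P/\partial V_\nu$, so

$$I_{\rm out}(S)=I_{\rm out}(\emptyset)+\frac{P_*}{V}\,(a_S^{\rm out})^TM_{SS}^{-1}a_S.\tag{11}$$

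The baseline $I_{\rm out}(\emptyset)$ does not depend on the state of the switches.

### 4.3 A ring of synapses

Put $k=4c+1$ and $n=3k+1$. We arrange the switches in *layers* numbered modulo $n$. Each even layer holds one switch. Choose $m=n$ or $m=2$. The layers divisible by $m$ are the pacemakers, and all others are called *regular*. For a small constant $\varepsilon_0$, fixed below, put

$$\varepsilon=\varepsilon_0/m^2,\qquad \delta=\varepsilon^2/m,\qquad \eta=\delta/28.$$

**Layout.** There are $6c+2$ odd layers. Starting from layer 1, they form block 1, then two *wait layers*, then blocks 2 to 6. Each block has $c$ layers, one for each circuit node.

Block 1 lists the nodes in order of evaluation, with the input first. Its gate layers *read* the layers of their arguments. Its state-bit layers read and copy the corresponding next-state layers of block 6. Each layer of blocks 2 to 6 reads and copies the corresponding layer of the previous block.

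A layer thus reads only layers at most $2c$ odd positions behind it, which is a ring distance of at most $k-1$. It is read by at most three layers.

**Logic.** We use one switch for each combination of arguments, as in delay-insensitive logic [17]. Each switch has a bias $\lambda_e$, and each switch in a block has a *value* $\pm1$.

- A two-argument layer has four switches, labelled $(\ell,\ell')\in\{\pm1\}^2$. Such a switch has coupling $\eta$ to each switch of value $\ell$ in the first argument layer, and to each of value $\ell'$ in the second.
- A one-argument layer has two switches, labelled $\ell=\pm1$. Such a switch has coupling $2\eta$ to each switch of value $\ell$ in the argument layer.
- In both cases $\lambda_e=-3\eta/2$, and the value of the switch is the gate function of its label.
- The input layer has two switches, with values $\ell=\pm1$ and $\lambda_e=(\ell u-\frac12)\eta$.
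- The wait layers have one switch each, with $\lambda_e=(\frac12-u)\eta$ and $(\frac12+u)\eta$ respectively.
- The even layers have $\lambda_e=\eta/2$.

All couplings are symmetric. Let $h_e$ be $\lambda_e$ plus the sum of the logic couplings from $e$ to its context. If the context has at most one switch per layer, the arguments contribute at most $2\eta$ and the readers at most $6\eta$. Including the biases,

$$|h_e|\le7\eta=\delta/4.\tag{12}$$

**Transport.** Let $\langle i\rangle\in\{0,\dots,m-1\}$ be the residue of $i$ modulo $m$, and put

$$p_i=\varepsilon\left(2-\frac{\langle i\rangle}{m}\right)\in(\varepsilon,2\varepsilon],\qquad q_i=\varepsilon\left(3+\frac{\langle-3i\rangle}{m}\right)\in[3\varepsilon,4\varepsilon).$$

Since $3k\equiv-1\pmod m$, the differences $q_i-q_{i-k}$ and $p_{i-1}-p_i$ are equal. Their common value is $\varepsilon/m$ at a regular layer and $-\varepsilon(m-1)/m$ at a pacemaker. For every $i$ we can therefore define

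$$b_i=p_{i-1}+q_{i-k}=p_i+q_i.\tag{13}$$

At a regular layer the corresponding sums of squares differ:

$$w_i=p_i^2+q_i^2-p_{i-1}^2-q_{i-k}^2=\frac{\varepsilon}{m}\,(q_i+q_{i-k}-p_i-p_{i-1})\ge2\delta.\tag{14}$$

Let $W^{(1)}$ be the symmetric matrix whose nonzero entries are:

- $p_i$ between all switches of layers $i$ and $i+1$;
- $q_i$ between all switches of layers $i$ and $i+k$;
- $-\varepsilon$ between all switches of layers $i$ and $i+k+1$;
- $-\varepsilon$ between distinct switches of one layer.

**Corrections.** Put

$$R_i=p_{i-1}q_{i-k-1}+q_{i-k}^2,\qquad R_i'=p_iq_{i+1}+q_i^2.$$

Both lie between $12\varepsilon^2$ and $24\varepsilon^2$. At a pacemaker, set $\pi_i=\mu_i=0$ and $\sigma_i=30m\varepsilon^2$. At the regular layers that follow it, set successively

$$\pi_i=\pi_{i-1}+R_i'-R_i-\frac{\delta}{2},\qquad \sigma_i=R_i-\pi_{i-1},\qquad \mu_i=p_{i-1}^2+q_{i-k}^2+\frac{w_i}{2}.\tag{15}$$

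Then $|\pi_i|\le13(m-1)\varepsilon^2$.

Let $W^{(2)}$ contain the logic couplings, the entries $\pi_i$ between all switches of layers $i$ and $i+1$, and the diagonal entries $-\mu_i$. With $W=W^{(1)}+W^{(2)}$, take

$$M=I-W,\qquad a_e=1-b_i+\sigma_i+\lambda_e\quad(e\text{ in layer }i).$$

This $a$ has the form $a^{\rm sup}+ua^{\rm in}$. Let $a^{\rm out}_e$ be half the value of $e$ on the output layer of block 1, and zero elsewhere.

Each row of $W$ has a bounded number of nonzero entries, so $\|W^{(1)}\|=O(\varepsilon)$ and $\|W^{(2)}\|=O(m\varepsilon^2)$. The Lemma therefore applies for small $\varepsilon_0$. The number of switches is at most $(6c+2)+4c+2+10c=20c+4$.

### 4.4 Which synapses can switch

An *arc state* has one closed switch in each of $k$ or $k+1$ consecutive layers, and no other closed switch. Take such a state and a switch $e$ in layer $i$. We call its context $C$ a *front context* if $C$ occupies exactly the layers $[i-k,i-1]$. It is a *rear context* if $C$ occupies exactly $[i+1,i+k]$.

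Let $j=M_{CC}^{-1}a_C$, and write $b_f$ for the value of $b$ in the layer of $f$. The Neumann series for $(I-W_{CC})^{-1}$ gives, uniformly in the size of $C$,

$$j_f=1-b_f+\sum_{f'\in C}W^{(1)}_{ff'}+O(m\varepsilon^2),\tag{16}$$

$$A=a_e+\sum_{f\in C}W_{ef}\,j_f,\qquad B=1+\mu_i-\sum_{f\in C}\big(W^{(1)}_{ef}\big)^2+O(m\varepsilon^3).\tag{17}$$

In particular, $B=1+O(\varepsilon^2)$ and

$$A=1-b_i+T+O(m\varepsilon^2)>0,\qquad\text{where } T=\sum_{f\in C}W^{(1)}_{ef}.$$

**Contexts that are neither front nor rear.** We claim that these have $T\le b_i-\varepsilon$.

Positive terms in $T$ come only from layers $i-k$, $i-1$, $i+1$ and $i+k$. Each of the pairs $(i-k,i+1)$, $(i-1,i+k)$ and $(i-k,i+k)$ is at ring distance $k+1$, so it cannot lie in the arc. The contributing layers are therefore contained in one of

$$\{i-k,i-1\},\qquad\{i-1,i+1\},\qquad\{i+1,i+k\}.$$

Every $p$ exceeds $\varepsilon$, and every $q$ exceeds every $p$ by at least $\varepsilon$. By (13), the claim holds unless the whole of the first or third pair contributes.

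Suppose that the first pair contributes, so that the positive terms sum to $b_i$. The arc is then $[i-k,i-1]$, $[i-k,i]$ or $[i-k-1,i-1]$. Since $C$ is not a front context, it contains another switch of layer $i$ or a switch of layer $i-k-1$. Either contributes $-\varepsilon$. The third pair is treated in the same way, and the claim follows.

For small $\varepsilon_0$ we conclude that $A\le\min(1,B)-\varepsilon/2$. The switch is not excited, whether it is open or closed.

**Front and rear contexts.** Within $k$ consecutive layers, $W^{(1)}$ couples the closed switches only when their layers are adjacent. In a front context, (13) and (16) therefore give $j=1-q_{i-k-1}$ in layer $i-1$ and $j=1-q_{i-k}$ in layer $i-k$. In a rear context they give $j=1-q_{i+1}$ in layer $i+1$ and $j=1-q_i$ in layer $i+k$. Each value has error $O(m\varepsilon^2)$. Substitution in (17) gives

$$\begin{aligned}
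\text{front:}\quad&A=1+\sigma_i+\pi_{i-1}-R_i+h_e,&&B=1+\mu_i-p_{i-1}^2-q_{i-k}^2,\\
\text{rear:}\quad&A=1+\sigma_i+\pi_i-R_i'+h_e,&&B=1+\mu_i-p_i^2-q_i^2.
\end{aligned}\tag{18}$$

The errors in (18) are $O(m\varepsilon^3)=O(\varepsilon_0\eta)$. We now fix $\varepsilon_0$, independently of $c$ and $m$, so that they are below $\eta/4$ and the earlier smallness conditions hold.

For a regular layer, (15) reduces (18) to the following values, up to these errors.

| Context | $A$ | $B$ |
|---|---|---|
| front | $1+h_e$ | $1+w_i/2\ge1+\delta$ |
| rear | $1-\delta/2+h_e$ | $1-w_i/2\le1-\delta$ |

At the rear, (12) gives $B<A<1$. A closed switch is excited and an open one is not.

At the front, (12) gives $A<B$, so a closed switch is not excited. A front context contains the argument layers of $e$ and none of its readers. Hence $|h_e|\ge\eta/2$, and an open switch is excited exactly if $h_e>0$. This selects:

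- in a reading layer, the one switch whose label matches the argument values;
- in the input layer, the switch of value $u$, or none if $u=0$;
- the first wait switch unless $u=1$, and the second unless $u=-1$;
- the switch of any regular even layer.

For a pacemaker, $B\le M_{ee}=1$. In both contexts, (18) gives

$$A-1\ge\left[30m-13(m-1)-24\right]\varepsilon^2>\varepsilon^2.$$

It is therefore excited at the front and at the rear, whether open or closed.

### 4.5 Operation of the ring

Suppose that the arc is $[i-k,i-1]$. Only the switches of layer $i$ have a front context, and only those of layer $i-k-1$ have a rear context. The forward step closes the selected switch of layer $i$, if there is one. The only other possible event recloses layer $i-k-1$, and it requires that layer to be a pacemaker.

Suppose instead that the arc is $[i-k,i]$. Only the closed switches at its two ends can act. The forward step opens layer $i-k$. The only other possible event reopens layer $i$, again only if it is a pacemaker.

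The network thus stays in arc states. A pacemaker layer has one switch, so a backward event exactly undoes the preceding step. Forward steps involve the layers $i,\ i-k,\ i+1,\ i+1-k,\dots$ in turn. Since $k$ is odd, at most two successive steps involve even layers. This proves (b).

Now start from an arc $[1-k,0]$ in which the next-state layers of block 6 hold $z$. The other closed switches of the arc may be chosen freely. At $u=0$ no input switch is selected, and layer $-k$ is odd, so the network is at rest.

A pulse closes the input switch of value $u$. By induction along block 1, each layer then closes a switch whose value is that of its circuit node. The front stops at one of the wait layers. The layer just behind the arc is again odd, so the network is at rest. The arc contains all of block 1, and (11) and (16) give

$$I_{\rm out}-I_{\rm out}(\emptyset)=\pm\frac{P_*}{2V}\left(1+O(\varepsilon)\right),$$

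where the sign is the output bit.

When $u$ returns to zero, the front passes the wait layers and copies block 1 into blocks 2 to 6 in turn. It stops at layer 1 with the next state stored. The lap has $2n$ steps, which proves (a).

Every comparison in Section 4.4 holds with a margin of at least $\eta/4$. All overdrives in arc states are therefore bounded away from zero by a constant times $m^{-5}$. Each node has bounded total conductance, of which at least $y$ goes directly to electrodes. Diagonal dominance then bounds $\|L^{-1}\|$, also after a small relative perturbation.

Errors of size $\tau$ leave a residual $O(\tau)$ in each Kirchhoff equation, so they change each potential by $O(\tau)$. By (9), the switch voltages are close to their thresholds, so each overdrive also changes by $O(\tau)$. The tolerance is thus at least a constant times $m^{-5}$. The choices $m=n$ and $m=2$ give (c). ∎

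### 4.6 Two-terminal devices and measured conductance changes

For a machine without input or output, replace the input layer by one switch of fixed value and bias $\eta/2$. Set $a^{\rm in}=a^{\rm out}=0$, with the wait biases fixed at $\eta/2$. Only the supply and ground remain connected, and the ring runs continuously. Closing and opening events alternate, and (3), (9) and (18) give

$$|\Delta G|=\frac{P_*}{V^2}\,\frac{A^2}{B}=\frac{P_*}{V^2}\left(1+O(m\varepsilon^2)\right).\tag{19}$$

**Corollary.** *Fix rational switch parameters satisfying (8). Two-terminal networks of $N$ such switches at constant voltage can run through periodic sequences of $2^{\Omega(N)}$ distinct states. Given such a network with rational conductances and an initial state, it is PSPACE-complete to decide whether a marked switch can ever close. Both statements hold with only one flickering switch and inverse-polynomial tolerance.*

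*Proof.* An $r$-bit counter has size $c=O(r)$ and period $2^r$, which gives the first statement.

A history can be guessed and checked one event at a time in polynomial space. The decision problem is therefore in PSPACE by Savitch's theorem [18].

For hardness, let $z$ encode the configuration of a deterministic polynomial-space Turing machine. Let the circuit perform one step, with one gate signalling acceptance. Mark the "true" switch in the block 2 copy of that gate. It is initially open, and it can close exactly if the Turing machine accepts. With $m=n$ and rational $\varepsilon_0$, all conductances are rational and computable in polynomial time. ∎

In contrast, suppose that there are no flicker events and that every event has $x^-\ge x_0>0$. Then (6) limits every history to $N\Lambda/x_0$ events. At inverse-polynomial margins, a single flickering synapse therefore makes the difference between stopping after polynomially many events and PSPACE-complete dynamics.

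## 5 Discussion and Conclusions

Ref. [3] showed experimentally that interactions between synapses lead to complex dynamics above a threshold voltage. Within the threshold model, the results above identify what such dynamics requires and how far it can go. Recurrent activity needs flicker events, and these first become possible above the voltage (5). With flicker at one synapse, any finite-state computation can be realised with a linear number of switches.

Equation (19) also limits what two-terminal data can reveal. The ring has two sharp peaks in its $\Delta G$ histogram, as in archetype A, yet it may be running any program. Narrow peaks alone therefore do not show that few synapses are active.

### 5.1 Applications

Theorem 3 performs logic, stores the state and orders the gates within the resistive network itself. It needs neither the gate-by-gate pulse sequences of [11], the capacitors of [12], nor the exponential range of weights of [13]. Random waiting times affect only its speed. Theorem 1 supplies a design rule for multi-contact devices: no addressing scheme can make a rewritable memory from these switches and resistors with every event latched.

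### 5.2 Limitations and prospects

Theorems 1 and 2 cover every morphology, including percolating films. They assume ohmic elements, polarity-independent thresholds and one event at a time. Capacitive transients and spontaneous relaxation of filaments lie outside the model.

The networks of Theorem 3 are designed and generally not planar, and we do not claim that a deposited film contains one. Their tolerances are small and have not been optimised. Some loss is unavoidable with one pacemaker: two flicker events per lap of $2n$ events force a mean overdrive of at most $X/n$, by (6). The best exponent, between 1 and 5, remains open, as does the existence of a planar construction.
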